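# A short proof of the genus criterion for linkable Dynkin diagrams

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

The lifting method of Andruskiewitsch and Schneider builds pointed Hopf algebras from Dynkin diagrams in which certain pairs of vertices are linked [AS2]. Linking two copies of a diagram vertex by vertex leads to the familiar quantum groups. There are many other patterns, but a pattern can be used only if some braiding matrix is compatible with it.

Didt determined when such a matrix exists. His criterion forbids a few small subdiagrams and imposes a divisibility condition on the so-called genera of the cycles. It is the main theorem of [D1] and the first main result of the thesis [D2, Section 4.1]. (The later chapters of the thesis, on group realizations and quasi-isomorphisms, are not our subject.) Radford and Schneider [RS] afterwards obtained related necessary conditions in the generic and the simply laced case. We know of no proof of the full criterion other than Didt's.

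In this note we give a shorter one, Theorem 5, under the same hypotheses. Two things are new.

- Didt defines and checks the off-diagonal entries separately on four classes of pairs of vertices. We obtain the whole matrix from the single formula $B=\frac12(S+PS-SP)$, Lemma 4.
- For the converse, Didt introduces heights along paths, natural orientations and Level 0 vertices, and then compares the cycles with one another. None of this is needed. The required common divisor of the genera is the odd part of the order of the group generated by the diagonal entries. If this odd part is 1, a short argument with fourth roots of unity shows that all genera vanish.

The other ingredients are known, and we include their proofs. Lemma 1 is Didt's version of [AS2, Lemma 5.6]. The propagation of the diagonal entries along edges is also his. We carry it out on a spanning tree, as is customary for symmetrizable Cartan matrices [Kac, Exercise 2.1] and for gain graphs [Zas]. Changing a symmetric exponent matrix by a skew-symmetric one is the usual twisting of braidings [Res, AS1]; our contribution is the choice of the twist.

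Section 2 fixes the terminology and Section 3 contains the complete proof. Sections 4 and 5 treat the one excluded diagram and some generalisations.

## 2 Basics

We keep the conventions of [D2, Chapter 4]. The base field $\Bbbk$ contains a primitive $p$-th root of unity for some prime $p>3$.

Let $(a_{ij})$ be a Cartan matrix of finite type. If the vertices $i$ and $j$ of its Dynkin diagram are neighbours, then up to exchanging them we have $a_{ij}=-1$ and $a_{ji}=-n$ with $n\in\{1,2,3\}$. The edge is called single, double or triple accordingly, and for $n>1$ it carries an arrow pointing at $j$. A triple edge always forms a whole component, of type $G_2$.

A *linkable Dynkin diagram* $D$ arises by adding pairwise disjoint dotted edges, each of which joins two different components. The word *component* always refers to the diagram without dotted edges. An endpoint $i$ of a dotted edge is called *linkable*, and we write $i'$ for the other endpoint. Thus $i''=i$ and $a_{ii'}=0$. We assume throughout that $D$ is *link-connected*, that is, connected once the dotted edges are included.

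A *linkable braiding matrix of $D$-Cartan type* is a matrix $(b_{ij})$ over $\Bbbk$ such that

$$b_{ij}b_{ji}=b_{ii}^{a_{ij}}\qquad\text{for all } i,j, \tag{1}$$

$$b_{ki}b_{ki'}=1\qquad\text{for all } k \text{ and all linkable } i, \tag{2}$$

and whose diagonal entries $q_i:=b_{ii}$ satisfy the following order condition.

> (O) Every $q_i$ has finite order greater than 2. If $D$ has a component of type $G_2$, then none of these orders is divisible by 3.

The left side of (1) is symmetric in $i$ and $j$. Moreover, (2) and (1) give $q_iq_{i'}=(b_{ii'}b_{i'i})^{-1}=1$. Hence

$$q_i^{a_{ij}}=q_j^{a_{ji}},\qquad q_iq_{i'}=1. \tag{3}$$

## 3 The finite case

We start with the local obstruction.

**Lemma 1.** *If $D$ has a linkable braiding matrix, then*

$$a_{ij}=a_{i'j'}\qquad\text{for all linkable } i,j. \tag{4}$$

**Proof:** This is clear if $i=j$ or if both sides vanish. After possibly exchanging $(i,j)$ with $(i',j')$, we may therefore assume that $i$ and $j$ are neighbours. Their component contains neither $i'$ nor $j'$, so $a_{ij'}=a_{i'j}=0$. Evaluating the following product once by (2) and once by (1) and (3), we get

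$$1=\prod_{k\in\{i,i'\}}\ \prod_{l\in\{j,j'\}}b_{kl}b_{lk}=q_i^{a_{ij}}\,q_{i'}^{a_{i'j'}}=q_i^{\,a_{ij}-a_{i'j'}}.$$

The last exponent has absolute value at most 3, and at most 2 unless $D$ has a component $G_2$. By (O) it is zero. **qed.**

**Definition 2** (Didt). Let $c$ be a cycle of $D$, that is, a closed path without self-intersections. Let $l_c$ be the number of its dotted edges. Let $w_c\ge0$ be the absolute difference between the numbers of its double edges pointing in the two directions around $c$. The *genus* of $c$ is

$$g_c:=2^{w_c}-(-1)^{l_c}.$$

A genus is 0 or 2 if $w_c=0$, and it is odd otherwise.

The genera control the additive form of (3), which is the linear system

$$a_{ij}x_i=a_{ji}x_j\quad\text{for all } i,j,\qquad x_i+x_{i'}=0\quad\text{for all linkable } i. \tag{5}$$

**Lemma 3.** *Suppose that no cycle of $D$ contains a triple edge. Let $d\geq1$ be odd, and prime to 3 if $D$ has a component $G_2$. Then (5) has a solution whose entries generate the additive group $\mathbb Z/(d)$ if and only if $d$ divides all genera. The entries of such a solution are units.*

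**Proof:** To an edge traversed from $i$ to $j$ we attach the *factor* $\gamma_{ij}:=-1$ if the edge is dotted, and $\gamma_{ij}:=a_{ij}/a_{ji}$ otherwise. The factors are units modulo $d$, and (5) says that $x_j=\gamma_{ij}x_i$ along every edge. The product $\gamma(c)$ of the factors around a cycle $c$ is $(-1)^{l_c}2^{\pm w_c}$. So $\gamma(c)=1$ in $\mathbb Z/(d)$ precisely when $d\mid g_c$.

Since $D$ is connected, the entries of a solution are unit multiples of each other. If they generate $\mathbb Z/(d)$, they are therefore all units. Going around a cycle $c$ through $i$ gives $x_i=\gamma(c)x_i$, and hence $\gamma(c)=1$.

Conversely, let $\gamma(c)=1$ for all $c$. Put $x_i=1$ at one vertex and extend along a spanning tree by $x_j=\gamma_{ij}x_i$. Each remaining edge closes a cycle with the tree, so its equation holds as well. **qed.**

The next lemma turns a solution of (5) into a braiding matrix.

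**Lemma 4.** *Assume (4). Let $\zeta\in\Bbbk$ have odd order $d$, and let $(x_i)$ solve (5) in $\mathbb Z/(d)$. Then there is a matrix with diagonal entries $b_{ii}=\zeta^{x_i}$ that satisfies (1) and (2).*

**Proof:** We work with matrices over $\mathbb Z/(d)$, where 2 is invertible. By (5), the matrix $S:=(a_{ij}x_i)$ is symmetric. Define $P$ by $P_{ii}=P_{ii'}=\frac12$ for linkable $i$, all other entries being zero. Then $P^T=P=P^2$.

We have $PSP=0$. Indeed, its $(i,j)$ entry is zero unless both $i$ and $j$ are linkable. In that case it equals

$$\tfrac14\,x_i\,(a_{ij}+a_{ij'}-a_{i'j}-a_{i'j'}),$$

which vanishes by (4), applied to $(i,j)$ and to $(i,j')$. Now put

$$B:=\tfrac12\,(S+PS-SP),\qquad b_{ij}:=\zeta^{B_{ij}}.$$

As $PS-SP$ is skew-symmetric, we have $B+B^T=S$. This gives $B_{ii}=x_i$ and (1). Furthermore $BP=\frac12PSP=0$. Thus $B_{ki}+B_{ki'}=0$ for all $k$ and all linkable $i$, which is (2). **qed.**

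We can now prove the criterion. In [D1, D2] its second condition is displayed by pictures. We put it into words, following the use made of it in the proof there.

**Theorem 5** (Didt). *Let $D$ be a link-connected linkable Dynkin diagram of finite type whose underlying Dynkin diagram is not $G_2\cup G_2$. Then $D$ has a linkable braiding matrix if and only if the following three conditions hold.*

1. *Every component of type $G_2$ has at most one linkable vertex.*
2. *There are no linkable vertices $i,j$ for which the subgraph induced on $i,j,i',j'$ has one of these forms:*
   - *$ij$ is a single edge, and $i',j'$ are not joined;*
   - *$ij$ is a double edge, and $i',j'$ are not joined;*
   - *$ij$ and $i'j'$ are double edges, with arrows pointing at $j$ and at $i'$.*
3. *Either all genera are zero (this includes the case without cycles), or the genera have a common divisor $d>2$ such that $\Bbbk$ contains a primitive $d$-th root of unity and, if $D$ has a component $G_2$, the number $d$ is prime to 3.*

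**Proof:** Observe first that under condition 1 no cycle contains a triple edge. Such a cycle would have to leave the component $G_2$ by a dotted edge at each of its two vertices.

*The "if" part.* If all genera are zero, put $d:=p$. Otherwise take $d$ from condition 3. It then divides a non-zero genus and exceeds 2, so it is odd. In both cases $d>2$ divides all genera and fits the hypothesis of Lemma 3, and $\Bbbk$ contains an element $\zeta$ of order $d$.

We check (4). Suppose $a_{ij}\ne a_{i'j'}$, where as in Lemma 1 we may take $i$ and $j$ to be neighbours. The subgraph induced on $i,j,i',j'$ consists of the edge $ij$, two dotted edges and possibly an edge $i'j'$. By condition 1 none of these edges is triple. So the subgraph is either listed in condition 2, or it is a square with one single and one double edge. That square has genus 1, which $d$ does not divide. Hence (4) holds.

Lemma 3 now provides units $x_i\in\mathbb Z/(d)$ solving (5), and Lemma 4 provides a matrix satisfying (1) and (2). Its diagonal entries all have order $d$, so (O) holds too.

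*The "only if" part.* Let a linkable braiding matrix be given. Each subgraph in condition 2 violates (4), so Lemma 1 gives condition 2. If both vertices of a component $G_2$ were linkable, then by (4) their partners would form a second component $G_2$. No further edge could meet these four vertices, so they would make up all of $D$. This was excluded, and condition 1 follows.

The $q_i$ generate a finite, hence cyclic, subgroup of $\Bbbk^\times$. Let $\xi$ be a generator, write its order as $2^ed$ with $d$ odd, and write $q_i=\xi^{x_i}$. By (O), $d$ is prime to 3 if $D$ has a component $G_2$. The residues of the $x_i$ generate $\mathbb Z/(d)$, and they solve (5) because of (3). By Lemma 3, $d$ divides all genera. Since $\xi^{2^e}$ has order $d$, this proves condition 3 when $d>1$.

Now let $d=1$. By (O), the order of $q_i$ is $4m_i$ with $m_i$ a power of 2. The element $r_i:=q_i^{m_i}$ has order 4. From (3) we read off how $m_i$ and $r_i$ change along an edge from $i$ to $j$:

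| edge | relation | $m_j$ | $r_j$ |
|---|---|---|---|
| single | $q_i=q_j$ | $m_i$ | $r_i$ |
| double, pointing at $j$ | $q_i=q_j^2$ | $2m_i$ | $r_i$ |
| dotted | $q_i=q_j^{-1}$ | $m_i$ | $r_i^{-1}$ |

After one turn around a cycle $c$, both quantities return to their initial values. For $m_i$ this forces $w_c=0$. For $r_i\neq r_i^{-1}$ it forces $l_c$ to be even. So all genera are zero, and condition 3 holds again. **qed.**

**Example.** Take two copies of a connected Dynkin diagram and join corresponding vertices by dotted edges. Let $C=(d_ia_{ij})$ be the symmetrized Cartan matrix of one copy. Then $x_i=2d_i$, $x_{i'}=-2d_i$ solves (5), and the matrices of Lemma 4 are

$$S=2\begin{pmatrix}C&0\\0&-C\end{pmatrix},\qquad P=\frac12\begin{pmatrix}I&I\\I&I\end{pmatrix},\qquad B=\begin{pmatrix}C&-C\\C&-C\end{pmatrix}.$$

We recover the standard braiding matrix of the corresponding quantum group.

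## 4 The excluded case

Let the underlying diagram be $G_2\cup G_2$. The exclusion was used only to derive condition 1. If there is a single dotted edge, then conditions 1–3 hold, and the "if" part above yields a matrix.

If there are two dotted edges, then (4) holds exactly when they join corresponding vertices. This is necessary by Lemma 1. It is also sufficient. Take $d=p$, let the arrows point at the vertices $1$ and $1'$, and apply Lemma 4 to $(x_1,x_2,x_{1'},x_{2'})=(1,3,-1,-3)$.

## 5 Generalisations

The same arguments apply when $(a_{ij})$ is any generalized Cartan matrix and (O) is replaced by one of the other requirements considered in [D2, Sections 4.2 and 4.5]. We define $\gamma(c)\in\mathbb Q^\times$ as in the proof of Lemma 3.

**Theorem 6.** *Let $D$ be a link-connected linkable Dynkin diagram of a generalized Cartan matrix.*

*(a) Let $\zeta\in\Bbbk$ have odd prime order $\ell$, where $a_{ij}>-\ell$ for all $i,j$. There is a matrix satisfying (1) and (2) with all diagonal entries of order $\ell$ if and only if (4) holds and $\gamma(c)\equiv1 \pmod \ell$ for all cycles $c$.*

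*(b) Let $t\in\Bbbk^\times$ have infinite order. There is a matrix satisfying (1) and (2) with no root of unity on the diagonal if and only if (4) holds and $\gamma(c)=1$ for all cycles $c$.*

**Proof:** In both cases the exponent in the proof of Lemma 1 is smaller in absolute value than the order of $q_i$. So (4) is necessary.

For (a), the factors are units modulo $\ell$, and the diagonal entries have to be of the form $\zeta^{x_i}$ with units $x_i$ solving (5). By the proof of Lemma 3, such units exist if and only if $\gamma(c)\equiv1$ for all $c$. Lemma 4 did not use that the Cartan matrix is of finite type, so it supplies the matrix.

For (b), the images of the $q_i$ in the rational vector space $\Bbbk^\times\otimes_{\mathbb Z}\mathbb Q$ are non-zero and solve (5). This forces $\gamma(c)=1$. Conversely, solve (5) in $\mathbb Q^\times$ by means of a spanning tree, and form $B$ over $\mathbb Q$ as in Lemma 4. Rescale the $x_i$ so that $B$ is integral, and put $b_{ij}:=t^{B_{ij}}$. **qed.**

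For unions of finite and affine diagrams we have $a_{ij}\ge-4$, so part (a) applies to every prime $\ell>3$. It is a form of Didt's criterion for the affine case, with (4) in place of the forbidden subdiagrams and with no diagram excluded. Part (b) corresponds in the same way to his criterion for diagonal entries that are not roots of unity.
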